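\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\prm}{\operatorname{pm}}
\newcommand{\pK}{p^{\mathrm K}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Asymptotics of pattern avoiding set partitions]{On the asymptotics and
P-recursiveness of pattern avoiding set partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We estimate the number of set partitions of size $n$ that avoid given patterns,
under the containment relations of Sagan and of Klazar. We begin by extending a
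theorem of Gunby and P\'alv\"olgyi to Sagan's relation. This determines, up to an
exponential factor, the size of every avoidance class of superexponential growth.

Our main result is a much finer estimate for a large family of patterns, which we
call framed. For example, the number of partitions avoiding $12121$ is
$(n/e)^{n/2}n^{(1+o(1))\sqrt n}$. The family contains all the alternating patterns
of odd size at least five. We thus obtain an asymptotic enumeration, by length, of
the Davenport--Schinzel sequences of every odd order greater than one.

Finally, we turn to Sagan's question of which patterns have a P-recursive counting
sequence. We prove that $12121$ does not. More generally, among the $B_m$ patterns
of size $m$, there are $B_m^{1-o(1)}$ whose counting sequence fails to be
P-recursive under both containment relations.

\smallskip
\noindent{Keywords}: set partition, pattern avoidance, Davenport--Schinzel
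sequence, P-recursive sequence

\noindent{2020 Mathematics Subject Classification}: 05A18, 05A16, 05A15, 60C05

\section{Introduction}

A \emph{partition} of \emph{size} $n$ splits the set $[n]=\{1,\dotsc,n\}$ into
disjoint nonempty \emph{blocks}. We number the blocks in the order of their least
elements, and identify the partition with the word whose $i$-th letter is the
number of the block containing~$i$. Thus $12321$ has the blocks $\{1,5\}$,
$\{2,4\}$ and $\{3\}$. Every word becomes a partition when its letters are renamed
in the order of their first occurrences.

Two notions of containment will concern us. Following Sagan~\cite{SA}, we say that
a partition \emph{contains} a \emph{pattern} $\tau$ if one of its subsequences is
obtained from $\tau$ by an increasing renaming of the letters. Following
Klazar~\cite{K1,K2}, we say that it \emph{K-contains} $\tau$ if the renaming is
only required to be injective. The opposite notions are \emph{avoids} and
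\emph{K-avoids}. For instance, $12321$ avoids $112$ but K-contains it. For a set
$T$ of patterns, let $p_n(T)$ count the partitions of size $n$ that avoid every
member of $T$, and let $\pK_n(T)$ count those that K-avoid every member. Clearly
$\pK_n(T)\le p_n(T)$.

Most work on these numbers concerns short patterns. Sagan~\cite{SA} treated the
patterns of size three, and Jel\'\i nek and Mansour~\cite{JM} sorted those of size
at most seven according to their counting sequences. Jel\'\i nek, Mansour and
Shattuck~\cite{JMS} studied pairs $\{\sigma,\tau\}$. They found rational generating
functions whenever $\sigma\in\{112,121,122,123\}$, gave general equivalences for
$\sigma=1212$, and classified the pairs of size four. Their classification for
$\sigma$ of size three was completed by Menon and Singh~\cite{MeS}. The main
asymptotic result on arbitrary patterns is due to Gunby and
P\'alv\"olgyi~\cite{GP}. Building on~\cite{MT,KM,BBM}, they determined
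$\pK_n(\tau)$ up to a factor $e^{O(n)}$.

The pattern $12121$, which comes after $121$ and $1212$, is of a different nature.
A word with no two adjacent letters equal and no alternating subsequence
$abab\dotsb$ of length $s+2$ is a \emph{Davenport--Schinzel sequence of order
$s$}~\cite{DS}. Apart from adjacent repetitions, the partitions avoiding $12121$
are the sequences of order three. The sequences of order two were enumerated by
Mullin and Stanton~\cite{MS}; see also~\cite{K1}. For the number of sequences of a
given length and a higher order, we know of no estimate sharper than that
of~\cite{GP}.

A sequence is \emph{P-recursive} if it satisfies a nontrivial linear recurrence
with polynomial coefficients. Sagan~\cite{SA} asked for which $\tau$ the sequence
$\pK_n(\tau)$ is P-recursive. He gave families of positive examples for both
notions of containment, while his only negative example was the sequence of Bell
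numbers $B_n$, in which nothing is forbidden. For permutations, Garrabrant and
Pak~\cite{GaP} constructed a very large finite set of patterns whose counting
sequence is not P-recursive. Bousquet-M\'elou and Xin~\cite{BX} conjectured the
same behavior for partitions whose arc diagrams have no $k$ mutually crossing arcs,
where $k\ge4$. To our knowledge, no single pattern has been shown to behave in this
way under either of the two relations above.

We prove three results. In Section~\ref{sec-sets}, we show that the estimate of
Gunby and P\'alv\"olgyi also holds for the larger numbers $p_n(T)$. The argument is
short, and we need it later.

Section~\ref{sec-framed} contains the main theorem. Let $d\ge2$, and let
$\tau=1w_11w_2\dotsb1w_d1$, where each $w_i$ is a permutation of the same nonempty
set of letters greater than~$1$. We prove that
\[
\log\frac{p_n(\tau)}{p_n(1^{d+1})}\sim
\frac{\kappa(\tau)}{(d-1)!}\,\bigl((d-1)!\,n\bigr)^{1/d}(\log n)^{d-1}
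\]
for an explicit constant $\kappa(\tau)$, and that $\pK_n(\tau)$ satisfies the same
formula. The numbers $p_n(1^{d+1})$ count the partitions with blocks of size at
most $d$, and are well understood. So the error in the logarithm drops from $O(n)$
to $o(n^{1/d}\log^{d-1}n)$. The formula, with $\kappa=1$, also counts the
Davenport--Schinzel sequences of order $2d-1$.

In Section~\ref{sec-prec}, we show that the power of the logarithm rules out a
recurrence. It follows that $p_n(12121)$ is not P-recursive, and that the same
holds for $B_m^{1-o(1)}$ patterns of size $m$, under both relations. We do not
obtain a complete answer to Sagan's question, and our method does not cover the
Davenport--Schinzel sequences of even order.

If $w$ is a word, then $w+1$ is obtained by adding $1$ to each letter, and $1^m$ is
the word made of $m$ ones. Logarithms are natural. The Lebesgue measure of a set
$U\subseteq\RR^d$ is written $|U|$. Implied constants may depend on the patterns and
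on any parameters declared to be fixed.

\section{Avoiding an arbitrary set of patterns}\label{sec-sets}

Call a word \emph{simple} if it has no repeated letter. The \emph{permutability}
$\prm(\tau)$ of a pattern~\cite{GP} is the least $d$ such that $\tau$ is a
concatenation of $d+1$ simple words. An \emph{$m$-subgrid} of $[N]^r$ is a product
of $r$ subsets of $[N]$, each of size~$m$.

\subsection{Known results}

\begin{fact}[Gunby and P\'alv\"olgyi~\cite{GP}]\label{fac-gp}
If $\prm(\rho)=d\ge1$, then there is a constant $C$ such that
$\pK_n(\rho)\le C^n(n!)^{1-1/d}$ for all $n$.
\end{fact}

The next statement is a weak form of the lexicographic Ramsey theorem.

\begin{fact}[Fishburn and Graham~\cite{FG}]\label{fac-fg}
For all $r$ and $m$, there is an $N$ with the following property. For every
injection $f\colon[N]^r\to\RR$, there are an $m$-subgrid, an index $j$ and a sign
$\epsilon=\pm1$ such that $\epsilon f(u)<\epsilon f(v)$ whenever $u$ and $v$ belong
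to the subgrid and $u_j<v_j$.
\end{fact}

\subsection{Growth up to an exponential factor}

Let $\Gamma(N,r)$ be the word over the alphabet $[N]^r$ that consists of $r$
\emph{rounds}. The $i$-th round lists every letter once, in increasing order of the
$i$-th coordinate, with ties broken lexicographically. We regard $\Gamma(N,r)$ as a
partition. Its permutability is $r-1$.

\begin{observation}\label{obs-grid}
In an $m$-subgrid, we can choose $m$ letters, no two of which agree in any
coordinate, so that they appear in arbitrarily prescribed orders in the $r$ rounds.
\end{observation}

\begin{lemma}\label{lem-transfer}
If $\prm(\tau)=d\ge1$, then there is an $N$ such that every partition avoiding
$\tau$ K-avoids $\Gamma(N,d+1)$.
\end{lemma}
\begin{proof}
Let $\tau$ have $k$ blocks. A simple prefix of $\tau$ has the form $12\dotsb i$. So,
by completing each of the $d+1$ simple factors of $\tau$, we see that $\tau$ is
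contained in a partition $12\dotsb k\,\pi_1\dotsb\pi_d$, where the $\pi_i$ are
permutations of $[k]$. Take $N$ from Fact~\ref{fac-fg}, with $r=d+1$ and $m=k+1$.

Suppose that $\sigma$ K-contains $\Gamma(N,d+1)$. Identify the letters of this copy
with the points of $[N]^{d+1}$, and let $f(v)$ be the position of the first
occurrence of $v$ in the whole of~$\sigma$. Fact~\ref{fac-fg} provides a subgrid and
an index~$j$. By Observation~\ref{obs-grid}, the subgrid has letters
$v^1,\dotsc,v^k,v^*$ such that
\begin{itemize}
\item $f(v^1)<\dotsb<f(v^k)<f(v^*)$, and
\item in the $d$ rounds other than the $j$-th, the letter $v^*$ comes first, and
$v^1,\dotsc,v^k$ follow in the orders $\pi_1,\dotsc,\pi_d$.
\end{itemize}
The first occurrences of $v^1,\dotsc,v^k$ precede every occurrence of $v^*$. Hence
they precede the occurrences of $v^1,\dotsc,v^k$ in these $d$ rounds. The letters of
$\sigma$ are ordered as their first occurrences are, so $\sigma$ contains
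$12\dotsb k\,\pi_1\dotsb\pi_d$.
\end{proof}

\begin{theorem}\label{thm-sets}
Let $T$ be a nonempty set of patterns, and let $d$ be the least permutability of a
member of~$T$. If $d\ge1$, then there are constants $c,C>0$ such that, for all $n$,
\[
c^n(n!)^{1-1/d}\le\pK_n(T)\le p_n(T)\le C^n(n!)^{1-1/d}.
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem-transfer} and Fact~\ref{fac-gp} give the upper bound. The lower bound
is obtained as in~\cite{GP}. Put $m=\lfloor n/d\rfloor$, and write $12\dotsb m$,
then any $d-1$ permutations of $[m]$, and then $n-dm$ new letters. Each of these
$(m!)^{d-1}$ partitions is a concatenation of $d$ simple words, and therefore
K-avoids every member of~$T$.
\end{proof}

In the remaining case $d=0$, the set $T$ has a member $12\dotsb k$, so that
$p_n(T)\le k^n$.

\section{Avoiding a framed pattern}\label{sec-framed}

Throughout this section, we fix integers $d\ge2$ and $k\ge1$, and a tuple
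$\Pi=(\pi_1,\dotsc,\pi_d)$ of permutations of $[k]$ with $\pi_1=12\dotsb k$. The
corresponding \emph{framed pattern} is
\[
\tau=1(\pi_1+1)\,1(\pi_2+1)\dotsb1(\pi_d+1)\,1.
\]
It has $k+1$ blocks, size $\ell=(k+1)d+1$ and permutability~$d$. For $k=1$, it is the
alternating pattern $1212\dotsb1$ of size $2d+1$.

A subset of $\RR^d$ \emph{realizes} $\Pi$ if it has points $y^1,\dotsc,y^k$ whose
$i$-th coordinates appear in the order $\pi_i$ for every $i$, that is,
$y_i^{\pi_i(1)}<\dotsb<y_i^{\pi_i(k)}$. Let $u_m$ be the probability that $m$
independent uniform points of $[0,1]^d$ do not realize $\Pi$, and put
\[
\kappa=\kappa(\tau)=\sum_{m\ge0}u_m.
\]
If $k=1$, then $\kappa=1$. If $d=2$, then $u_m$ is the proportion of the permutations
of $[m]$ that avoid $\pi_2$ in the classical sense.

\begin{theorem}\label{thm-main}
For every framed pattern $\tau$, both $p_n(\tau)$ and $\pK_n(\tau)$ are equal to
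\begin{equation}\label{eq-main}
p_n(1^{d+1})\exp\left(\frac{\kappa+o(1)}{(d-1)!}\,
\bigl((d-1)!\,n\bigr)^{1/d}(\log n)^{d-1}\right).
\end{equation}
\end{theorem}

Here is the idea. The blocks of size $d$ behave like random points of $\RR^d$. A
block of size $d+1$ spans a box in $\RR^d$, and these points must not realize $\Pi$
inside it. This limits the volume of the box, and the many possible shapes of a box
of given volume produce the power of the logarithm. The difficulty lies in the upper
bound, because many large blocks may share one region that has few random points. We
deal with this in two ways, depending on whether the box has a very short side.

\subsection{A continuous model}

Let $z$ be a large real number, and put
\[
L=\log z,\qquad E(z)=\sum_{j=1}^d\frac{z^j}{j!},\qquad
\Lambda(z)=\frac{z\,(dL)^{d-1}}{(d-1)!}.
\]
From now on, a \emph{block} is a nonempty finite subset of $[0,z]$. Let $\lambda$ be
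the measure on finite subsets of $[0,z]$ that agrees, on the sets of size $j$, with
the Lebesgue measure on $\{0\le b_1<\dotsb<b_j\le z\}$. The empty set has measure~$1$.
Thus the finite subsets of a set of length $h$ have total measure~$e^h$.

A \emph{family} is a finite set of blocks. For a nonnegative function $f$ on
families, write
\[
\int f(Q)\,dQ=\sum_{t\ge0}\frac1{t!}\int f(\{B_1,\dotsc,B_t\})\,
d\lambda(B_1)\dotsm d\lambda(B_t).
\]
The \emph{mass} of a set of families is the integral of its indicator. Directly from
the definition, for any set $\cB$ of blocks and any nonnegative $\varphi$ and $f$,
\begin{align}
\int_{Q\subseteq\cB}\prod_{B\in Q}\varphi(B)\,dQ
&=\exp\int_{\cB}\varphi\,d\lambda,\label{eq-exp}\\
\int\sum_{Q'\subseteq Q}f(Q',Q\setminus Q')\,dQ
&=\iint f(Q',Q'')\,dQ'\,dQ''.\label{eq-split}
\end{align}

Almost every family consists of disjoint blocks. Reading its points from left to
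right then gives a partition, so we may speak of $\tau$-avoiding families. A
subfamily of a $\tau$-avoiding family is again $\tau$-avoiding.

\begin{observation}\label{obs-mass}
The families that give a fixed partition of size $n$, and whose points lie in a
fixed set of length $h$, have mass $h^n/n!$. In particular, the $\tau$-avoiding
families have mass $P(z)=\sum_{n\ge0}p_n(\tau)z^n/n!$.
\end{observation}

Call a block \emph{large} if it has at least $d+1$ points, and \emph{small}
otherwise. A set $C=\{c_0<\dotsb<c_d\}$ has $d$ \emph{gaps} $(c_{i-1},c_i)$, and its
\emph{box} is
\[
R(C)=(c_0,c_1)\times\dotsb\times(c_{d-1},c_d).
\]
All our boxes have sides parallel to the axes. Let $X$ be a Poisson process of unit
intensity in $\RR^d$. The probability that its points in a box of volume $A$ do not
realize $\Pi$ is
\[
q(A)=e^{-A}\sum_{m\ge0}u_m\frac{A^m}{m!}.
\]
We have $q(1)<1$, and cutting the box into slabs shows that
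$q(A)\le q(1)^{\lfloor A\rfloor}$. Hence $q$ decays exponentially, and
$\kappa=\int_0^\infty q(A)\,dA$ is finite.

For a family $Q$ of large blocks, let $w(Q)$ be the probability that $X\cap R(C)$
does not realize $\Pi$ for any $(d+1)$-element subset $C$ of any block of~$Q$. This
quantity is invariant under translation, and it cannot increase when blocks are
added to~$Q$. In the next lemma, we integrate out the small blocks, just as one of
the two species is integrated out in the model of Widom and Rowlinson~\cite{WR}.

\begin{lemma}\label{lem-integrate}
We have $P(z)\le e^{E(z)}\int w(Q)\,dQ$, where the integral is over the
$\tau$-avoiding families of large blocks.
\end{lemma}
\begin{proof}
The families of small blocks have mass $e^{E(z)}$. When this mass is normalized to
$1$, the blocks of size $d$, written as increasing vectors, are distributed as the
points of $X$ in the simplex $\{0\le y_1<\dotsb<y_d\le z\}$. This simplex contains
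all the boxes $R(C)$.

Suppose that $y^1,\dotsc,y^k\in R(C)$ realize $\Pi$, where $C$ is a subset of a large
block~$B$. Since $\pi_1$ is increasing, the minima of the blocks $B,y^1,\dotsc,y^k$
increase in this order. So $C$ and the $y^i$ form an occurrence of~$\tau$. The lemma
now follows from \eqref{eq-split}.
\end{proof}

The \emph{core} of a large block $B$ is the $(d+1)$-element subset $C\subseteq B$
that maximizes $|R(C)|$, with ties broken lexicographically. We write $R(B)$ for the
box of the core, and $g(B)$ for the length of the shortest gap of the core.

\begin{lemma}\label{lem-core}
Every point of a large block $B$ is within distance $2g(B)$ of its core.
\end{lemma}
\begin{proof}
Put $g=g(B)$, and suppose that $b\in B$ is at distance $D>2g$ from the core. Adding
$b$ to the core either creates a new outer gap of length $D$, or splits a gap into
parts of lengths $u,v\ge D$. In both cases, the product of the gap lengths is
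multiplied by at least $D/2$, and the gap of length $g$ is unaffected. Now delete the
left endpoint of that gap. The gap either disappears or merges with its neighbor, so
the product is multiplied by at least $1/g$. We obtain $d+1$ points of $B$ with a
larger box, which is impossible.
\end{proof}

We will also use the identity
\begin{equation}\label{eq-product}
\int_{[0,a]^d}f(g_1\dotsm g_d)\,dg_1\dotsm dg_d
=\int_0^{a^d}f(A)\,\frac{|\log(a^d/A)|^{d-1}}{(d-1)!}\,dA.
\end{equation}
It follows from the substitution $g_i=ae^{-s_i}$. It remains true if the two domains
of integration are replaced by $[a,\infty)^d$ and $[a^d,\infty)$.

\subsection{Blocks that meet the same intervals}

Large blocks constrain one another. We now show that if they all meet the same $d+1$
intervals, then they avoid a pattern whose permutability is smaller than that
of~$\tau$. Call a partition \emph{zoned} if it is a concatenation of $d+1$ factors,
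called the \emph{zones} $0,1,\dotsc,d$, each of which contains every letter of the
partition.

\begin{lemma}\label{lem-zones}
There is a pattern $\rho$ with $\prm(\rho)=d-1$ that is K-avoided by every zoned
$\tau$-avoiding partition.
\end{lemma}
\begin{proof}
By repeated use of the pigeonhole principle, there is an $N$ such that every coloring
of $[N]^d$ with $(d+1)^d$ colors has a monochromatic $(k+1)$-subgrid. In view of
Lemma~\ref{lem-transfer}, it is enough to show that a zoned partition containing
$\Gamma(N,d)$ contains~$\tau$.

Fix an occurrence of $\Gamma(N,d)$. Its first round is increasing, so we may assume
that this round consists of first occurrences. These all lie in zone~$0$. Color each
letter by the zones of its $d$ selected occurrences, and pass to a monochromatic
$(k+1)$-subgrid. Its color is a sequence $0=j_1\le\dotsb\le j_d$, which omits some
zone $j\ge1$. Let $h\ge1$ be the number of indices $i$ with $j_i<j$.

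By Observation~\ref{obs-grid}, the subgrid has letters $a,y^1,\dotsc,y^k$ with the
following property. In round $i$, the letters $y^1,\dotsc,y^k$ appear in the order
$\pi_i$, and $a$ comes before them if $i\le h$ and after them if $i>h$. The first
round shows that $a<y^1<\dotsb<y^k$. Adding an occurrence of $a$ from zone $j$, we
obtain an occurrence of~$\tau$.
\end{proof}

\begin{corollary}\label{cor-zones}
Let $J_0,\dotsc,J_d$ be disjoint intervals, listed from left to right. Let $\cB$ be a
set of large blocks whose cores have one point in each $J_i$, and let $m(\cB)$ be the
mass of the $\tau$-avoiding families contained in~$\cB$.
\begin{enumerate}
\item[(a)] If all the blocks of $\cB$ lie in a set of length $h$, then
$\log m(\cB)=O(1+h^{d-1})$.
\item[(b)] Suppose that for each $C$, the sets $B\setminus C$, where $B\in\cB$ has
core $C$, have total measure at most~$M$. Then
\[
\log m(\cB)=O\Bigl(1+\bigl(M\,|J_0|\dotsm|J_d|\bigr)^{(d-1)/(d+1)}\Bigr).
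\]
\end{enumerate}
\end{corollary}
\begin{proof}
For $x,s>0$, the inequality $(2x)^{st}/t!\le\exp((2x)^s)$ gives
\begin{equation}\label{eq-sum}
\sum_{t\ge0}\frac{x^t}{(t!)^{1/s}}\le2\exp\bigl((2x)^s/s\bigr).
\end{equation}
The families in question are zoned, so they K-avoid~$\rho$. By Fact~\ref{fac-gp}, we
have $\pK_n(\rho)\le C_1^n(n!)^{1-1/(d-1)}$. Part (a) follows from
Observation~\ref{obs-mass} and \eqref{eq-sum} with $s=d-1$.

For (b), note that K-avoidance is preserved when points are deleted. Thus the cores
of a family with $t$ blocks form a partition of size $(d+1)t$ that K-avoids~$\rho$.
There are at most $C_2^t(t!)^{d+1-(d+1)/(d-1)}$ such partitions. The families of
cores that give any one of them have mass at most $\prod_{i=0}^d(|J_i|^t/t!)$, and
the remaining points contribute a factor of at most~$M^t$. Now apply \eqref{eq-sum}
with $s=(d-1)/(d+1)$.
\end{proof}

\subsection{Thick blocks}

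Fix $\gamma\in(0,1)$. A large block $B$ is \emph{thick} if $g(B)\ge\gamma$, and
\emph{thin} otherwise. For $\theta>0$, let
\[
N_\theta(z)=\int w(Q)^\theta\,dQ,
\]
where the integral is over the $\tau$-avoiding families of thick blocks in $[0,z]$.
We will show that this quantity is negligible for every fixed~$\theta$.

A \emph{dyadic interval} has the form $(a2^b,(a+1)2^b)$ with integers $a$ and $b$. A
\emph{dyadic box} is a product of $d$ such intervals, and its \emph{shape} is the
list of their lengths. Distinct dyadic boxes of the same shape are disjoint. For an
open interval $I$, let $\widetilde I$ be the leftmost dyadic interval inside $I$ that
satisfies $2|\widetilde I|\le|I|<4|\widetilde I|$. Applying this operation to each
side of a box $R$ gives a dyadic box $\widetilde R\subseteq R$.

\begin{lemma}\label{lem-boxes}
There is a constant $K$, depending only on $\tau$, such that the following holds for
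large~$z$. To every thick block $B$ of diameter at least $W=L^K$, we can assign a
type from $\{1,2,3\}$ and a dyadic box $Y$, so that
\begin{enumerate}
\item[(i)] $Y\subseteq R(C)$ for some $(d+1)$-element set $C\subseteq B$, all the
sides of $Y$ have length at least $\gamma/4$, and $|Y|\ge L^{d+3}$;
\item[(ii)] the $\tau$-avoiding families whose blocks all have a given type and a
given box $Y$ have mass at most $\exp(|Y|/L^{d+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $G=L^{d+2}$. Write $c_0<\dotsb<c_d$ for the core of $B$, and $Y_1,\dotsc,Y_d$ for
the sides of~$Y$. A \emph{cell} is an interval $[a,a+1)$ with $a$ an integer.

\emph{Type 1: $g(B)\ge G$.} Let $\delta$ be the power of two with
$2\delta\le g(B)<4\delta$, and let the $i$-th gap of the core be a shortest one. Among
the dyadic intervals of length $\delta$ inside the $j$-th gap, let $Y_j$ be the
leftmost if $j\le i$, and the rightmost if $j>i$. Then (i) holds.

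Each point of the core is within $4\delta$ of some~$Y_j$. By Lemma~\ref{lem-core}, the
block $B$ lies in a set of length $O(\delta)$ that is determined by~$Y$. The midpoints
of $Y_1,\dotsc,Y_d$ cut the line into $d+1$ intervals, each containing one point of
the core. By Corollary~\ref{cor-zones}(a), the logarithm of the mass in (ii) is
$O(\delta^{d-1})=O(|Y|/G)$, as required.

\emph{Type 2: $g(B)<G$, and $B$ meets at least $(d+1)\ell$ cells.} By
Lemma~\ref{lem-core}, some interval of length $4G$ contains $\ell$ points of $B$ from
distinct cells. Since $\ell\ge2d+1$, we can choose $d$ of them at mutual distances
greater than~$1$. If $K>d+2$, then the first or the last point of $B$ is at distance
at least $W/3$ from all of them. Let $C$ consist of these $d+1$ points, and let
$Y=\widetilde{R(C)}$. Then $|Y|\ge4^{-d}W/3$.

Every block of type 2 with box $Y$ meets $\ell$ cells lying within distance $O(G)$ of
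a side of $Y$ whose length is at most~$4G$. There are $O(G)$ such cells. Any $k+1$
blocks that meet the same $\ell$ cells contain $\tau$, since we may pick one point
from each cell, in any block we wish. So a family in (ii) has $O(G^\ell)$ blocks. By
Lemma~\ref{lem-core}, the blocks with $g(B)<G$ have measure at most
$z^{d+1}e^{4(d+1)G}=e^{O(G)}$. The logarithm of the mass in (ii) is therefore
$O(G^{\ell+1})$. Both (i) and (ii) follow if $K$ is large enough.

\emph{Type 3: $g(B)<G$, and $B$ meets fewer than $(d+1)\ell$ cells.} Let
$Y=\widetilde{R(B)}$. The core has diameter at least $W-4G$, whence
$|Y|\ge4^{-d}\gamma^{d-1}(W-4G)/d$.

For $0<j<d$, the point $c_j$ lies between $Y_j$ and $Y_{j+1}$, within $4|Y_j|$ of the
former and within $4|Y_{j+1}|$ of the latter. Thus it belongs to an interval $J_j$,
determined by $Y$, of length at most $4\min(|Y_j|,|Y_{j+1}|)$. Likewise, $c_0$ and
$c_d$ belong to intervals $J_0$ and $J_d$ of lengths at most $4|Y_1|$ and $4|Y_d|$.
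The intervals $J_j$ are separated by the sides of~$Y$. Let $Y_i$ be a shortest side.
Using $|J_j|\le4|Y_{j+1}|$ for $j<i$ and $|J_j|\le4|Y_j|$ for $j\ge i$, we get
\[
|J_0|\dotsm|J_d|\le4^{d+1}|Y_i|\,|Y|\le4^{d+1}G\,|Y|.
\]
Given the core, the rest of $B$ lies in fewer than $(d+1)\ell$ cells, chosen from
$O(G)$ possibilities. So Corollary~\ref{cor-zones}(b) applies with
$M=O(G^{(d+1)\ell})$, and the logarithm of the mass in (ii) is
\[
O\Bigl(\bigl(G^{(d+1)\ell+1}|Y|\bigr)^{(d-1)/(d+1)}\Bigr).
\]
The exponent of $|Y|$ is less than one, so again (i) and (ii) hold if $K$ is large
enough.
\end{proof}

\begin{proposition}\label{pro-thick}
For fixed $\gamma\in(0,1)$ and $\theta>0$, we have $\log N_\theta(z)=o(zL)$.
\end{proposition}
\begin{proof}
Call a thick block \emph{long} if its diameter is at least $W$, and \emph{short}
otherwise. If a family $Q$ has long part $Q'$ and short part $Q''$, then
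$w(Q)^\theta\le w(Q')^{\theta/2}w(Q'')^{\theta/2}$. By \eqref{eq-split}, we may bound
the integrals of the two factors separately.

For the long blocks, there are $H=O(L^d)$ possible pairs consisting of a type and a
shape. Fix one such pair. The distinct boxes $Y$ assigned to the corresponding blocks
of $Q'$ are disjoint, so $w(Q')\le\prod_Yq(|Y|)$. We raise this inequality to the
power $\theta/(2H)$ and multiply over all $H$ pairs. Grouping the blocks by their
types and boxes, and using Lemma~\ref{lem-boxes}(ii), we obtain
\[
\int w(Q')^{\theta/2}\,dQ'\le\prod
\Bigl(1+q(|Y|)^{\theta/(2H)}\exp\bigl(|Y|/L^{d+1}\bigr)\Bigr).
\]
The product is over all possible types and boxes, and it has $O(z^d)$ factors. Since
$q$ decays exponentially and $|Y|\ge L^{d+3}$, each factor is at most $1+e^{-L^2}$ for
large~$z$. The product is then at most~$2$.

For the short blocks, let $Q_j$ consist of the blocks of $Q''$ whose minimum is in
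$[jW,(j+1)W)$. These blocks lie in $[jW,(j+2)W)$. The events that define $w(Q_j)$ are
independent for even $j$, and also for odd~$j$. It follows that
$w(Q'')\le\prod_jw(Q_j)^{1/2}$. By translation invariance,
\[
N_\theta(z)\le2\,N_{\theta/4}(2W)^{z/W+1}.
\]
Writing $\nu_\theta(z)=z^{-1}\log N_\theta(z)$, we deduce that for large $z$,
\begin{equation}\label{eq-recursion}
\nu_\theta(z)\le1+4\,\nu_{\theta/4}\bigl(2(\log z)^K\bigr).
\end{equation}
For every $\theta$, we have $N_\theta(z)\le P(z)$. So Theorem~\ref{thm-sets} and
\eqref{eq-sum} give $\nu_\theta(z)=O(z^{d-1})$. Two applications of
\eqref{eq-recursion} improve this to
$\nu_\theta(z)=O\bigl((\log L)^{K(d-1)}\bigr)=o(L)$.
\end{proof}

\subsection{Thin blocks}

The thin blocks are responsible for the main term. We select those whose boxes are
almost disjoint, by a greedy procedure like that of C\'ordoba and
Fefferman~\cite{CF}. The others are controlled by the following consequence of the
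boundedness of the strong maximal operator on square-integrable functions.

\begin{fact}[Jessen, Marcinkiewicz and Zygmund~\cite{JMZ}]\label{fac-max}
Let $U\subseteq\RR^d$ be measurable, and let $\eta>0$. The union $U^*$ of all the
closed boxes $R$ with $|R\cap U|>\eta|R|$ satisfies $|U^*|\le C_d\,\eta^{-2}|U|$, where
$C_d$ depends only on~$d$.
\end{fact}

\begin{proposition}\label{pro-upper}
As $z\to\infty$, we have $\log P(z)\le E(z)+(\kappa+o(1))\Lambda(z)$.
\end{proposition}
\begin{proof}
Fix $\eta>0$ so small that $f_\eta(A)=q(A)^{1-\eta}e^{2\eta A}$ decays exponentially.
Then fix $\gamma\in(0,1)$ so small that
\[
C_d\,\eta^{-2}(e^{6d\gamma}-1)\le\eta\qquad\text{and}\qquad e^{4(d+1)\gamma}\le1+\eta.
\]
Lemma~\ref{lem-integrate} and the monotonicity of $w$ give
$P(z)\le e^{E(z)}N_\eta(z)\,S$. Here $S$ is the integral of $w(Q)^{1-\eta}$ over all
the families of thin blocks, whether they avoid $\tau$ or not. By
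Proposition~\ref{pro-thick}, it remains to estimate~$S$.

Go through the blocks of such a family $Q$ in the order of their minima. We
\emph{keep} a block $B$ if the union $V$ of the boxes of the previously kept blocks
satisfies $|R(B)\cap V|\le\eta|R(B)|$, and we \emph{discard} it otherwise. Let $Q'$ be
the family of the kept blocks, and let $U$ be the union of their boxes.

Consider a kept block $B$. The process $X$ has no point in $R(B)\cap V$ with
probability at least $e^{-\eta|R(B)|}$, independently of its points in
$R(B)\setminus V$. So the latter points fail to realize $\Pi$ with probability at most
$q(|R(B)|)e^{\eta|R(B)|}$. The sets $R(B)\setminus V$ are disjoint, and hence
\begin{equation}\label{eq-kept}
w(Q)\le\prod_{B\in Q'}q(|R(B)|)\,e^{\eta|R(B)|}.
\end{equation}

Next, consider a discarded block $B$. Delete from its core the right endpoint of a
shortest gap. The remaining $d$ points form a corner $y$ of $R(B)$, and so
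$y\in U^*$. By Lemma~\ref{lem-core}, the other points of $B$, of which there is at
least one, are within $3\gamma$ of the coordinates of~$y$. Thus all the discarded
blocks belong to a set that is determined by $Q'$ and has measure at most
\[
|U^*|\,(e^{6d\gamma}-1)\le\eta|U|\le\eta\sum_{B\in Q'}|R(B)|.
\]
We integrate first over the discarded blocks and then over $Q'$. By \eqref{eq-exp},
\eqref{eq-split} and \eqref{eq-kept},
\[
\log S\le\int_{B\text{ thin}}f_\eta(|R(B)|)\,d\lambda(B).
\]
Given the core of a thin block, the choices for its other points have measure at most
$e^{4(d+1)\gamma}\le1+\eta$. The core is described by its first point and the lengths
of its gaps. By \eqref{eq-product},
\[
\log S\le(1+\eta)\,z\int_{[0,z]^d}f_\eta(g_1\dotsm g_d)\,dg_1\dotsm dg_d
=(1+\eta+o(1))\,\Lambda(z)\int_0^\infty f_\eta(A)\,dA.
\]
The last integral tends to $\kappa$ as $\eta\to0$, by dominated convergence.
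\end{proof}

\subsection{The lower bound}

A family is \emph{$\eps$-separated} if any two points from different blocks are more
than $\eps$ apart. In such a family, a gap of length at most $\eps$ in one block
contains no point of another block.

\begin{lemma}\label{lem-separated}
For each $z$, let $\varphi$ be a nonnegative function on the blocks of size $d+1$,
with $\mu=\int\varphi\,d\lambda\to\infty$. Suppose that the integral of $\varphi$ over
the blocks meeting any interval $I$ is at most $D|I|$, and that $\eps D\to0$. If
$t=\mu+O(1)$ is an integer, then the integral of $\prod_{B\in Q}\varphi(B)$ over the
$\eps$-separated families with $t$ blocks is at least $e^{(1-o(1))\mu}$.
\end{lemma}
\begin{proof}
Choose the blocks one at a time. Each of them excludes, for the later choices, a set
on which the integral of $\varphi$ is at most $2(d+1)\eps D$. This gives the lower
bound $(\mu-2(d+1)\eps Dt)^t/t!$, and Stirling's formula finishes the proof.
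\end{proof}

Let $r_n$ be the number of partitions of size $n$ that K-avoid $\tau$ and have no
singleton blocks. Let $z_n$ be the positive solution of $zE'(z)=n$.

\begin{proposition}\label{pro-lower}
For $z=z_n$, we have $\log(r_nz^n/n!)\ge E(z)+(\kappa-o(1))\Lambda(z)$.
\end{proposition}
\begin{proof}
Put $\eps=L^{-d}$. Let $\cA$ be the set of the blocks $B$ of size $d+1$ such that
\begin{itemize}
\item $\min B\le z-dz/L$, and every gap has length at most $z/L$,
\item some gap has length at most $\eps$, and
\item $|R(B)|\le L$.
\end{itemize}
Let $\varphi(B)=q(|R(B)|)$ on $\cA$, and $\varphi=0$ elsewhere. Without the second
condition, \eqref{eq-product} would give
$\int\varphi\,d\lambda=(\kappa+o(1))\Lambda(z)$. By the version of \eqref{eq-product}
for $[\eps,\infty)^d$, the blocks that violate this condition contribute only
$O(z(\log L)^{d-1})$. So $\mu=\int\varphi\,d\lambda=(\kappa+o(1))\Lambda(z)$. Fixing
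one point of a block and integrating over the gaps shows that
Lemma~\ref{lem-separated} applies with $D=O(L^{d-1})$.

Put $m_j=\lfloor z^j/j!\rfloor$ for $2\le j<d$. Choose an integer $t\in(\mu-d,\mu]$ for
which
\[
m_d=\frac1d\Bigl(n-(d+1)t-\sum_{j=2}^{d-1}jm_j\Bigr)
\]
is an integer. Then $m_d=z^d/d!+O(zL^{d-1})$.

Take an $\eps$-separated family $Q\subseteq\cA$ with $t$ blocks. Add $m_j$ blocks of
size $j$ for $2\le j\le d$, in such a way that the blocks of size $d$ do not realize
$\Pi$ inside any box $R(B)$ with $B\in Q$. The resulting partition has size $n$ and no
singletons. It also K-avoids~$\tau$. Indeed, the letter $1$ of $\tau$ would have to be
represented by some $B\in Q$, and every other letter by a block meeting all the gaps
of~$B$. No other block of $Q$ does this, so these would be blocks of size $d$ that
realize $\Pi$ in $R(B)$.

We now fix $Q$ and bound the mass of the choices for the small blocks. For $2\le j<d$,
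the blocks of size $j$ contribute a factor $\exp(z^j/j!-O(L))$. The blocks of size $d$
contribute $\exp(z^d/d!)$ times a probability concerning~$X$. To estimate it, let $U$
be the union of the boxes of $Q$, so that $|U|\le tL=O(zL^d)$.

The event that $X$ does not realize $\Pi$ in $R(B)$ is decreasing. So is the event
that $X$ has at most $2|U|$ points in $U$, which has probability at least~$1/2$. By
the Harris--FKG inequality \cite[Theorem~20.4]{LP}, decreasing events of a Poisson
process are positively correlated. Hence all these events occur together with
probability at least $\frac12\prod_{B\in Q}\varphi(B)$.

Given the points in $U$, the rest of the simplex must receive a prescribed number of
points, so that the total is~$m_d$. This number differs from the mean $z^d/d!-|U|$ by
some $\Delta=O(zL^d)$. By Stirling's formula, it is attained with probability
\[
\exp\bigl(-O(\Delta^2/z^d+L)\bigr)=\exp\bigl(-O(L^{2d})\bigr),
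\]
where we have used $d\ge2$. We integrate over $Q$ by means of
Lemma~\ref{lem-separated}, and apply Observation~\ref{obs-mass}. The result is
\[
\log(r_nz^n/n!)\ge E(z)-z-O(L^{2d})+(1-o(1))\mu,
\]
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $z=z_n$. The number $p_n(1^{d+1})z^n/n!$ is the mass of the families of small
blocks with $n$ points in total, so it is at most $e^{E(z)}$. It is at least
$e^{E(z)-O(L)}$, as we see by taking $\lfloor z^j/j!\rfloor$ blocks of size $j$ for
$2\le j\le d$, together with $z+O(1)$ singletons. Moreover,
\[
r_n\le\pK_n(\tau)\le p_n(\tau)\le n!\,P(z)/z^n.
\]
By Propositions~\ref{pro-upper} and~\ref{pro-lower}, each of $r_n$, $\pK_n(\tau)$ and
$p_n(\tau)$ is therefore equal to $p_n(1^{d+1})\exp((\kappa+o(1))\Lambda(z))$. Finally,
$z\sim((d-1)!\,n)^{1/d}$ and $dL\sim\log n$.
\end{proof}

\subsection{Specific patterns and Davenport--Schinzel sequences}

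Table~\ref{tab-framed} lists some small cases of Theorem~\ref{thm-main}.

\begin{table}[h]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|l|c|c||c|}\hline
\tau&d&\kappa&\log\bigl(p_n(\tau)/p_n(1^{d+1})\bigr)\sim\\\hline\hline
12121&2&1&\sqrt n\,\log n\\\hline
1231231,\ 1231321&2&e&e\sqrt n\,\log n\\\hline
123412341&2&\sum_{m\ge0}\binom{2m}{m}/(m+1)!&\kappa\sqrt n\,\log n\\\hline
1212121&3&1&\frac12(2n)^{1/3}(\log n)^2\\\hline
\end{array}
\]
\caption{Some framed patterns}\label{tab-framed}
\end{table}

Let $\mathrm{ds}_s(n)$ be the number of Davenport--Schinzel sequences of order $s$ and
length $n$, counted up to a renaming of the letters.

\begin{corollary}\label{cor-ds}
For $d\ge2$, the number $\mathrm{ds}_{2d-1}(n)$ is given by \eqref{eq-main} with
$\kappa=1$. In particular, both $\mathrm{ds}_3(n)$ and $p_n(12121)$ are equal to
\[
(n/e)^{n/2}\,n^{(1+o(1))\sqrt n}.
\]
\end{corollary}
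\begin{proof}
Take $k=1$. Let $F$, $F_0$ and $F_1$ be the exponential generating functions of
$\pK_n(\tau)$, $r_n$ and $\mathrm{ds}_{2d-1}(n)$, respectively. Singleton blocks play
no part in a copy of $\tau$, so $F=e^zF_0$. Contracting each run of equal letters
gives $\pK_{n+1}(\tau)=\sum_m\binom nm\mathrm{ds}_{2d-1}(m+1)$, that is,
\begin{equation}\label{eq-runs}
F'=e^zF_1'.
\end{equation}
Hence $F_1'=F_0+F_0'$, and so $r_n\le\mathrm{ds}_{2d-1}(n)\le\pK_n(\tau)$ for $n\ge1$.
We have shown that both bounds satisfy \eqref{eq-main}. For the last claim, recall
that $p_n(111)$ counts involutions, and equals $(n/e)^{n/2}e^{\sqrt n+O(1)}$.
\end{proof}

\section{Patterns whose counting sequences are not P-recursive}\label{sec-prec}

A sequence is P-recursive if and only if its exponential generating function is
\emph{D-finite}, that is, satisfies a nontrivial linear differential equation with
polynomial coefficients (see~\cite{St} or~\cite{SA}). We will show that the growth
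found in Section~\ref{sec-framed} is impossible for such a function.

\subsection{The growth of D-finite functions}

We use the following form of the classical theorem on irregular singular points.

\begin{fact}[{\cite[Theorem~19.1]{Wa}}]\label{fac-ode}
Let $A(z)$ be a square matrix of rational functions. For large real $z$, the system
$v'=Av$ has a fundamental matrix $H(z)e^{\Phi(z)}$. Here $\Phi$ is a diagonal matrix
whose entries are polynomials in $z^{1/s}$ for some integer $s\ge1$, and the norms of
$H(z)$ and $H(z)^{-1}$ are at most $z^{O(1)}$.
\end{fact}

\begin{lemma}\label{lem-dfinite}
Let $F$ be a D-finite entire function with nonnegative coefficients, such that
$F(0)=1$ and $\log F(z)=O(z^d)$ as $z\to+\infty$. Then there are a real polynomial
$\psi$ and an integer $s\ge1$ such that $\log F(z)=\psi(z^{1/s})+O(\log z)$.
\end{lemma}
\begin{proof}
Let $F$ satisfy an equation of order $r$, and put $v=(F,F',\dotsc,F^{(r-1)})$. By
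Fact~\ref{fac-ode}, we have $v=He^{\Phi}c$ for a constant vector $c\ne0$. Thus
\[
\log\|v(z)\|=\max_{i:\,c_i\ne0}\operatorname{Re}\Phi_{ii}(z)+O(\log z).
\]
For large $z$, the maximum is attained by one fixed polynomial in $z^{1/s}$. So it
suffices to show that $\|v(z)\|\le z^{O(1)}F(z)$.

The function $u\mapsto\log F(e^u)$ is convex. For $0<h\le1$, this gives
\[
\log F((1+h)z)-\log F(z)\le\frac{\log(1+h)}{\log2}\,\log F(2z)=O(hz^d).
\]
Taking $h=z^{-d}$, we see that $F(z+z^{1-d})=O(F(z))$. Cauchy's estimate on the circle
with center $z$ and radius $z^{1-d}$ now yields $F^{(j)}(z)=O(z^{j(d-1)}F(z))$.
\end{proof}

\subsection{A general criterion}

To apply Lemma~\ref{lem-dfinite}, we do not need matching upper and lower bounds. We
can therefore go beyond the framed patterns.

\begin{theorem}\label{thm-prec}
Let $\sigma=1w_11w_2\dotsb1w_d1$ be a pattern, where the $w_i$ are simple, possibly
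empty words without the letter~$1$. Suppose that some letter occurs in at least two of
the~$w_i$. Let $T$ be a set consisting of $\sigma$ and possibly of other patterns, each
of which has a block of size at least $d+2$. Then neither $p_n(T)$ nor $\pK_n(T)$ is
P-recursive.
\end{theorem}
\begin{proof}
Note that $d\ge2$. Let $F$ be the exponential generating function of either sequence.
We claim that there are constants $c,C>0$ such that, for large $z$,
\begin{equation}\label{eq-between}
c\,z\log z\le\log F(z)-E(z)\le C\,z(\log z)^{d-1}.
\end{equation}
No function of the form $\psi(z^{1/s})+O(\log z)$ lies between these two bounds. As $E$
is a polynomial, the theorem follows from \eqref{eq-between} and
Lemma~\ref{lem-dfinite}.

The word $w_1$ is increasing. By completing each $w_i$ to a permutation of all the
letters greater than $1$, we see that $\sigma$ is contained in a framed pattern with
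the same~$d$. So the upper bound follows from Proposition~\ref{pro-upper}, which also
shows that $F$ is entire.

For the lower bound, let $w_i$ and $w_j$ share a letter, where $i\ne j$. Put
$\eps=L^{-2}$. Let $\cA$ be the set of the blocks of size $d+1$ whose first point is at
most $z/2$, and whose gap lengths $g_1,\dotsc,g_d$ satisfy
\[
\max(g_1,\dotsc,g_d)\le\frac z{2d},\qquad g_i\le\eps,\qquad g_ig_j\le z^{2-d}.
\]
The admissible pairs $(g_i,g_j)$ form a region of area $\Theta(z^{2-d}L)$. Hence the
admissible vectors $(g_1,\dotsc,g_d)$ have measure $\Theta(L)$, and
$\lambda(\cA)=\Theta(zL)$.

For $B\in\cA$, the small blocks that meet both the $i$-th and the $j$-th gap of $B$
have measure at most
\[
g_ig_j\sum_{m=0}^{d-2}\frac{z^m}{m!}\le3.
\]
Take an $\eps$-separated family $Q\subseteq\cA$ with $t$ blocks. Add any family of small
blocks, none of which meets both of these gaps of a block of~$Q$. By \eqref{eq-exp},
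the choices for the small blocks have mass at least $e^{E(z)-3t}$.

In a copy of $\sigma$, the letter $1$ would have to be represented by a whole block
of $Q$, and another block would have to meet its $i$-th and $j$-th gaps. So the
resulting partition K-avoids~$\sigma$. It has no block of size $d+2$ or more, and thus
it K-avoids all of~$T$. Now apply Lemma~\ref{lem-separated}, with $\varphi=e^{-3}$ on
$\cA$, $\varphi=0$ elsewhere, and $D=O(L)$. We obtain
$\log F(z)\ge E(z)+(e^{-3}-o(1))\lambda(\cA)$, which completes the proof of
\eqref{eq-between}.
\end{proof}

\subsection{Summary and open problems}

The smallest pattern covered by Theorem~\ref{thm-prec} is $12121$. The theorem also
covers every pair $\{12121,\rho\}$ in which $\rho$ has a block of size at least four,
such as $\{12121,1111\}$. In contrast, every pair $\{121,\rho\}$ has a rational
generating function~\cite{JMS}. We record two further consequences.

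\begin{corollary}
For every odd $s\ge3$, the sequence $\mathrm{ds}_s(n)$ is not P-recursive.
\end{corollary}
\begin{proof}
Otherwise, \eqref{eq-runs} would show that $\pK_n(\tau)$ is P-recursive for the
alternating pattern $\tau$ of size $s+2$, contrary to Theorem~\ref{thm-prec}.
\end{proof}

\begin{corollary}
For every $m\ge5$, there is a pattern $\sigma$ of size $m$ such that neither
$p_n(\sigma)$ nor $\pK_n(\sigma)$ is P-recursive. As $m\to\infty$, the number of such
patterns is $B_m^{1-o(1)}$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm-prec} applies to any framed pattern followed by any number of ones.
Starting from $12121$, we get the first claim. For the second, fix $d\ge2$, and let $k$
be the largest integer with $(k+1)d+1\le m$. There are $(k!)^{d-1}=m^{(1-1/d+o(1))m}$
framed patterns with these parameters, and each can be extended by ones to size~$m$.
The claim follows, since $d$ is arbitrary and $B_m=m^{(1+o(1))m}$.
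\end{proof}

Our argument relies on the fact that the small blocks obstruct the large ones. For the
alternating pattern of size $2d+2$, both letters occur $d+1$ times. The small blocks
then impose no constraint at all, and the argument does not apply.

\begin{problem}
Find the asymptotic behavior of $\mathrm{ds}_s(n)$ for even $s\ge4$. Is any of these
sequences P-recursive?
\end{problem}

\begin{problem}
Does the proportion of the patterns $\sigma$ of size $m$ for which $p_n(\sigma)$ is
P-recursive tend to zero?
\end{problem}

\end{document}
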